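# Haution's fixed point theorems by dévissage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haution proved that, for suitable actions of a finite $p$-group on a projective variety, an equivariant sheaf of Euler characteristic prime to $p$, or an equivariant cycle of degree prime to $p$, forces a fixed point. We give a short proof by induction on the dimension of supports. In characteristic $p$ the inductive step is push-forward by Frobenius. In other characteristics it is twisting by a character of order $p$.

## 1. Introduction

Fix a prime $p$. Until §6, the field $k$ is algebraically closed, $G$ is a finite $p$-group, and $X$ is a projective $k$-scheme with a $G$-action. It may be singular, reducible or non-reduced. A *$G$-sheaf* is a $G$-equivariant coherent sheaf. The *degree* of an element of the equivariant Chow group $\mathrm{CH}_G(X)$ of [EG] is the degree of its image in $\mathrm{CH}(X)$.

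We prove the following main results of [H19].

**Theorem A** [H19, 1.2.1]. *Assume that $G$ is cyclic, or $\operatorname{char}k=p$, or $\dim X<p-1$. Then $X(k)^G=\varnothing$ if and only if $p$ divides $\chi(X,F)$ for every $G$-sheaf $F$.*

**Theorem B** [H19, 1.1.1]. *Assume that $G$ is abelian, or $\operatorname{char}k=p$, or $\dim X<p-1$. Then $X(k)^G=\varnothing$ if and only if $p$ divides the degree of every element of $\mathrm{CH}_G(X)$.*

**Corollary C** [H19, 1.1.2]. *Let $X$ be smooth with $X(k)^G=\varnothing$. If $G$ is abelian, or $\operatorname{char}k=p$, or $\dim X<p$, then $p$ divides every Chern number of $X$.*

**Corollary D** [H19, 1.3.1]. *Let $Y\to S$ be a projective surjective equivariant morphism of integral varieties, with $S$ smooth and $[k(Y):k(S)]$ finite and prime to $p$. If $G$ is abelian, or $\operatorname{char}k=p$, or $\dim S<p$, then $Y^G\to S^G$ is surjective.*

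A fixed point gives a $G$-sheaf with $\chi=1$ and an equivariant class of degree $1$. So only the divisibility assertions of Theorems A and B need proof.

### Previous proofs

The only proof of the full statements known to me is that of [H19]; see also the lecture notes [H22]. For Theorem A it passes to quotients of $X$ by subgroups, uses descent on the free locus, and compares fixed loci before and after taking quotients. In small dimension it constructs an auxiliary filtered theory $K_G$ from the generic $G$-torsor and inducts along a central series.

Several special cases have other proofs.

- For cyclic $G$ and $\operatorname{char}k\ne p$, Theorem A follows from the Lefschetz–Riemann–Roch theorem [BFQ].
- For abelian $G$, Kollár–Szabó [KS] lift fixed points along maps of degree prime to $p$. Kollár–Zhuang [KZ, §3] give a short proof of Corollary C for abelian $G$ when $\operatorname{char}k\neq p$.
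- For smooth $X$ and $\operatorname{char}k\ne p$, Haution recovers and strengthens the consequences for characteristic numbers. He uses algebraic cobordism for abelian groups [H26a], and the Karpenko–Merkurjev theorem on essential dimension for general $p$-groups [H26b].
- Gettig [Ge] proves an analogue of the small-dimensional case for elliptic operators on manifolds. He uses the Atiyah–Segal fixed point formula and induction on the group and the dimension.

### What is new

The contribution is the proof, which has three new steps.

1. The small-dimensional case of Theorem A reduces to the following observation. In $\mathbb F_p[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$, a nonzero monomial of degree greater than $(r-1)(p-1)$ involves every variable.
2. In characteristic $p$, Rost's Frobenius argument [Ro], which [H19] applies only to the trivial group, is applied equivariantly. It settles the whole case at once.
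3. Theorem B and Corollary D follow from a single specialisation statement.

The proof of Theorem A (§§2–4) uses no quotient variety, descent, induction on the group, auxiliary cohomology theory, or Riemann–Roch or fixed point formula. It applies unchanged to proper $X$ and gives two quantitative refinements (Proposition 2 and Remark 4). The remaining statements are proved in §5.

The body of [H19] extends Theorems A and B to other fields and to group schemes. We prove those extensions in §6, which is not needed for A–D. No result of [H19] is used anywhere.

Some ingredients are not new. Dévissage of Euler characteristics is standard; compare [ELW]. The cyclic case is the classical localisation argument [Seg]. The flag argument for abelian groups is a variant of those in [KS] and [H19, §4].

## 2. Dévissage

Let $K$ be the Grothendieck group of $G$-sheaves on $X$. Let $K_d$ be the subgroup generated by those with support of dimension at most $d$, so that $K_{-1}=0$.

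Call a reduced invariant closed subscheme $Z\ne\varnothing$ *$G$-integral* if $G$ permutes its irreducible components transitively. Let $k(Z)$ be the product of the function fields of these components. Its only $G$-stable ideals are $0$ and $k(Z)$.

For a $G$-sheaf $F$ on $Z$, let $F_\eta$ be the product of its generic stalks. This is a $k(Z)$-module with a semilinear $G$-action. It is free by transitivity, and we call its rank $\operatorname{rk}F$.

**Lemma 1.**

(a) *$K_d$ is generated by the classes of $G$-sheaves on $G$-integral subschemes of dimension at most $d$.*

(b) *Let $F,F'$ be $G$-sheaves on a $G$-integral subscheme of dimension $d$. If $F_\eta\simeq F'_\eta$ equivariantly, then $[F]-[F']\in K_{d-1}$.*

*Proof.* (a) Write the support of a $G$-sheaf $F$ as a union of $G$-integral subschemes, with ideals $J_1,\dots,J_m$. Some product of these ideals, with repetitions, kills $F$. Multiplying $F$ by the factors one at a time gives a filtration by $G$-subsheaves. Each successive quotient is killed by some $J_i$.

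(b) Let $E\subset F\oplus F'$ be the $G$-subsheaf of sections whose generic germs lie in the graph of the isomorphism. The projections $E\to F$ and $E\to F'$ are generically bijective. Their kernels and cokernels therefore have support of dimension less than $d$. ∎

## 3. Theorem A in characteristic $p$

This is the case $q=p$ of the following statement.

**Proposition 2.** *Let $\operatorname{char}k=p$, and let $q$ be a power of $p$ dividing the size of every orbit in $X(k)$. Then $q$ divides $\chi(X,F)$ for every $G$-sheaf $F$.*

*Proof.* Let $F$ be a $G$-sheaf on a $G$-integral subscheme $Z$ of dimension $d$. We first show, by induction on the rank, that
$$[F]\equiv \operatorname{rk}F\cdot[\mathcal O_Z]\pmod{K_{d-1}}.\tag{1}$$
This is clear in rank $0$. Otherwise $F_\eta$ contains a fixed vector $v\ne0$, as does every nonzero $\mathbb F_p$-vector space on which a finite $p$-group acts linearly. The annihilator of $v$ in $k(Z)$ is $G$-stable, hence zero. The sections of $F$ lying generically in $k(Z)v$ form a $G$-subsheaf $F'$ with $F'_\eta\simeq k(Z)$. Apply Lemma 1(b) to $F'$ and the induction hypothesis to $F/F'$. This proves (1).

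We now show that $\chi(K_d)\subset q\mathbb Z$, by induction on $d$. By Lemma 1(a) and (1), it suffices to treat $\mathcal O_Z$ for $Z$ as above. If $d=0$, then $Z$ is an orbit and $\chi(\mathcal O_Z)$ is its size.

Let $d>0$, and let $\mathrm{Fr}$ be the absolute Frobenius of $Z$. It commutes with $G$. Since $k$ is perfect, $\mathrm{Fr}_*\mathcal O_Z$ is a $G$-sheaf of rank $p^d$. Its cohomology is that of $\mathcal O_Z$, with scalars twisted by an automorphism of $k$. Hence (1) gives
$$\chi(\mathcal O_Z)=\chi(\mathrm{Fr}_*\mathcal O_Z)\equiv p^d\chi(\mathcal O_Z)\pmod q .$$
As $1-p^d$ is prime to $q$, we conclude that $q$ divides $\chi(\mathcal O_Z)$. ∎

## 4. Theorem A in characteristic different from $p$

Assume that $\operatorname{char}k\ne p$, that $X\ne\varnothing$ and that $X(k)^G=\varnothing$. Then $G\neq1$, so
$$\Lambda=\operatorname{Hom}(G,\mu_p)\simeq(\mathbb Z/p)^r\quad\text{with } r\ge1 .$$
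Tensoring with characters makes $K$, each $K_d$, and the representation ring $R(G)$ into $\mathbb Z[\Lambda]$-modules. The map
$$\chi_G\colon K\to R(G),\qquad [F]\mapsto\sum_i(-1)^i[H^i(X,F)]$$
is $\mathbb Z[\Lambda]$-linear.

**Lemma 3.** *Let $F$ be a $G$-sheaf on a $G$-integral subscheme $Z$ of dimension $d$. There is $\psi\in\Lambda\setminus\{1\}$ such that $(\psi-1)[F]\in K_{d-1}$.*

*Proof.* Intersecting the translates of a dense affine open subset of $Z$ gives an invariant one, $U$. Pick $x\in U(k)$. Its stabiliser $G_x$ is a proper subgroup of a $p$-group, so it lies in the kernel of some $\psi\in\Lambda\setminus\{1\}$.

The function $gx\mapsto\psi(g)^{-1}$ on the orbit $Gx$ is an eigenvector of weight $\psi$. Since $|G|$ is invertible in $k$, it lifts to an eigenvector $f\in\mathcal O(U)$ of weight $\psi$. The orbit meets every component of $Z$, so $f$ is a unit of $k(Z)$. Multiplication by $f$ is then an equivariant isomorphism $\psi\otimes F_\eta\to F_\eta$, and Lemma 1(b) applies. ∎

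### Cyclic groups

Let $G$ be cyclic of order $q$. Then $R(G)=\mathbb Z[t]/(t^q-1)$, and $\psi_0=t^{q/p}$ is a power of every nontrivial $\psi\in\Lambda$. Lemmas 1(a) and 3 give $(\psi_0-1)K_d\subset K_{d-1}$, so a power of $\psi_0-1$ kills $K$.

Represent $\chi_G(F)$ by $P\in\mathbb Z[t]$. It follows that $P$ vanishes at a primitive complex $q$-th root of unity. So the cyclotomic polynomial $\Phi_q$ divides $P$ in $\mathbb Z[t]$, and $p=\Phi_q(1)$ divides $P(1)=\chi(X,F)$.

### Dimension less than $p-1$

Let $I$ be the augmentation ideal of $\mathbb F_p[\Lambda]$, and put $b=(r-1)(p-1)$. Any $\psi\ne1$ is the first member of a basis $\psi_1,\dots,\psi_r$ of $\Lambda$. With $t_i=\psi_i-1$ we have
$$\mathbb F_p[\Lambda]=\mathbb F_p[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p),\qquad I=(t_1,\dots,t_r).$$
A nonzero monomial of degree greater than $b$ involves $t_1$. Therefore
$$I^{m+1}=I^m(\psi-1)\qquad\text{for all } m\ge b\text{ and all }\psi\ne1.\tag{2}$$

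Let $\overline K_d$ be the image of $K_d$ in $K/pK$. We claim that
$$I^{b+d+1}\,\overline K_d=0.\tag{3}$$
This is trivial for $d=-1$. For $d\geq 0$, take a generator $[F]$ as in Lemma 1(a), and $\psi$ as in Lemma 3. By (2) and induction,
$$I^{b+d+1}[F]=I^{b+d}(\psi-1)[F]\subset I^{b+d}\,\overline K_{d-1}=0 .$$

Now suppose $\dim X\le p-2$. By (3), the ideal $I^{r(p-1)}$ kills $K/pK$. It contains
$$\prod_{i=1}^r t_i^{p-1}=\prod_{i=1}^r(1+\psi_i+\dots+\psi_i^{p-1})=\sum_{\psi\in\Lambda}\psi .$$
Hence $\sum_\psi\psi\cdot\chi_G(F)\in pR(G)$ for every $G$-sheaf $F$.

Write $\chi_G(F)=\sum m_V[V]$, with $V$ running over the irreducible representations. Taking the coefficient of a one-dimensional character $\theta$, we get
$$\sum_{\psi\in\Lambda}m_{\psi\theta}\equiv0\pmod p.\tag{4}$$
Summing over the cosets of $\Lambda$ in $\operatorname{Hom}(G,k^\times)$ gives $\sum_{\dim V=1}m_V\equiv0 \pmod p$. Every other $V$ has dimension divisible by $p$, since $\dim V$ divides $|G|$ [Se, §§6.5, 15.5]. Thus $p$ divides $\sum m_V\dim V=\chi(X,F)$.

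This completes the proof of Theorem A. ∎

**Remark 4.** Suppose that for every $x\in X(k)$, the characters in $\Lambda$ trivial on $G_x$ form a group of rank at least $c\geq1$. Then $p$ divides $\chi(X,F)$ whenever $\dim X<c(p-1)$. Indeed, the proof of Lemma 3 supplies $c$ independent characters $\psi_1,\dots,\psi_c$. Put $b=(r-c)(p-1)$ and replace (2) by $I^{m+1}=I^m(t_1,\dots,t_c)$ for $m\ge b$. The rest is unchanged.

## 5. Cycles

**Proposition 5.** *Let $f\colon Y\to S$ be a proper equivariant morphism to a smooth connected variety. Assume that its generic fibre is finite, of degree $n$ prime to $p$. Let $s\in S(k)^G$. If $G$ is abelian, or $\operatorname{char}k=p$, or $\dim Y_s<p-1$, then the fibre $Y_s$ has a fixed point.*

*Proof.* Let $R=\mathcal O_{S,s}$ and $N=\dim R$. The sheaves $T_i=\mathcal Tor_i^{\mathcal O_S}(\mathcal O_Y,k(s))$ are $G$-sheaves on $Y_s$, and they vanish for $i>N$. We have
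$$\sum_i(-1)^i\chi(Y_s,T_i)=n.\tag{5}$$
Indeed, since $R$ is regular, $(\mathrm Rf_*\mathcal O_Y)_s$ is represented by a bounded complex $C$ of finite free $R$-modules. By the projection formula, the left side of (5) is the Euler characteristic of $C\otimes_Rk$. The right side is that of $C\otimes_R\operatorname{Frac}R$. Both equal $\sum(-1)^j\operatorname{rk}C^j$.

By (5), Theorem A settles the last two cases.

Now let $G$ be abelian and $\operatorname{char}k\ne p$. Lift an eigenbasis of the cotangent space at $s$ to regular parameters $u_1,\dots,u_N\in R$ which are eigenvectors. The regular schemes $S_i=\operatorname{Spec}R/(u_1,\dots,u_i)$ are invariant. We construct invariant closed subschemes $Y_i\subset Y\times_SS_i$ whose generic fibre over $S_i$ is finite of degree $n$, starting with $Y_0=Y\times_SS_0$.

Given $Y_i$, let $Y_i'$ be the schematic closure of its generic fibre. The local ring of $S_i$ at the generic point of $S_{i+1}$ is a discrete valuation ring. Over this ring, $Y_i'$ is torsion-free, hence flat. It is also proper with finite generic fibre, so it is finite flat of degree $n$. We may therefore take $Y_{i+1}=Y_i'\times_{S_i}S_{i+1}$.

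In the end, $Y_N\subset Y_s$ is an invariant finite subscheme of length $n$. Its local lengths are constant along orbits and $p\nmid n$, so one orbit is a single point. ∎

**Proof of Corollary D.** Apply Proposition 5 at each fixed closed point of $S$. When $\dim S<p$, the fibres have dimension at most $\max(0,\dim S-1)<p-1$. ∎

**Proof of Theorem B.** By definition, a zero-dimensional class $\alpha\in\mathrm{CH}_G(X)$ is represented by a cycle of dimension $\dim V$ on $(X\times U)/G$. Here $U$ is a dense invariant open subset of a representation $V$, and $G$ acts freely on $U$. The pull-back of this cycle to $X\times U$ has the form $\sum a_j[Y_j]$, with each $Y_j$ invariant. It represents $\bar\alpha\times[U]$, where $\bar\alpha$ is the image of $\alpha$ in $\mathrm{CH}_0(X)$.

Pushing forward to $U$ gives $\deg\alpha=\sum a_jn_j$, where $n_j$ is the degree of the finite, possibly empty, generic fibre of $Y_j\to U$. If $p\nmid\deg\alpha$, then some $n_j$ is prime to $p$. Apply Proposition 5 to the closure of $Y_j$ in $X\times V$, with $S=V$ and $s=0$. The fibre over $0$ is a subscheme of $X$, so $X$ has a fixed point. ∎

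**Proof of Corollary C.** We use equivariant Chern classes and the localisation sequence [EG, §2]. The tangent bundle is equivariant, so Chern numbers are degrees of elements of $\mathrm{CH}_G(X)$. Theorem B settles the first two cases.

Let $\dim X<p$. Components moved by $G$ contribute multiples of $p$, so we may assume $X$ connected. Its dimension is positive, because there is no fixed point. The extension $k(X)/k(X)^G$ is finite separable, so differentials of invariant functions span $\Omega_{k(X)/k}$. Hence the tangent bundle is equivariantly trivial on a dense invariant open subset $U$.

A monomial of positive degree in its equivariant Chern classes vanishes on $U$, and so comes from $\mathrm{CH}_G(X\setminus U)$. Since $\dim(X\setminus U)<p-1$, Theorem B applies. ∎

## 6. Arbitrary fields and group schemes

The four parts of the next theorem are Theorems 4.4, 5.3.1, 5.1.1 and 5.2.3 of [H19]. A group scheme is *trigonalisable* if its finite-dimensional representations have complete flags of subrepresentations.

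**Theorem E.** *Let $k$ be any field. Let $G$ be a finite $k$-group scheme of $p$-power order acting on a projective $k$-scheme $X$. Assume that every closed point of $X^G$ has degree divisible by $p$. Let $F$ be a $G$-sheaf.*

(a) *If $G$ is trigonalisable, then $\deg\mathrm{CH}_G(X)\subset p\mathbb Z$.*

(b) *If $k$ is perfect of characteristic $p$, and $G$ is constant or an extension of a constant group by $\alpha_p$, then $p\mid\chi(X,F)$.*

(c) *If $G=\mu_q$ and $X^G=\varnothing$, then $p\mid\chi(X,F)$.*

(d) *Suppose that $\operatorname{char}k\ne p$, or that $G$ has a central series with quotients $\mu_p$. If $\dim X<p-1$, then $p\mid\chi(X,F)$ and $\deg\mathrm{CH}_G(X)\subset p\mathbb Z$. If $X$ is smooth and $\dim X<p$, then $p$ divides its Chern numbers.*

The cobordism statement [H19, 1.2.2] and the relative statement [H19, 6.1] are deduced there from these theorems. I do not change or repeat those deductions.

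### Proof of (a)

As in the proof of Theorem B, it suffices to show that $p$ divides the generic degree $n$ of each invariant closed subscheme $Y\subset X\times V$ which is generically finite over a representation $V$.

Run the flag argument of Proposition 5 along subrepresentations $V=S_0\supset\dots\supset S_N=0$. The closures $Y_i'$ are still invariant. Indeed, $\mathcal O(S_i)$ is integral over its ring of invariants, so torsion over the two rings is the same. We obtain an invariant finite subscheme $T\subset X$ of degree $n$.

The part of $T$ supported on $X^G$ has degree divisible by $p$, by hypothesis. Over $\bar k$, the rest is a disjoint union of pieces supported on orbits $G/H$ with $H\ne G$. Filter the structure sheaf of such a piece by powers of the ideal of the orbit. The quotients are $G$-sheaves on $G/H$, hence locally free of constant rank. Their lengths are multiples of $|G|/|H|$, so $p\mid n$. ∎

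### Proof of (b)

For constant $G$, §§2–3 apply over any perfect field, with $q=p$. Only the case $d=0$ changes. There $\chi(\mathcal O_Z)=|Z(\bar k)|\equiv|Z(\bar k)^G|\equiv0\pmod p$, by the hypothesis on $X^G$.

In the other case $G=\alpha_p\rtimes P$ with $P$ constant, as $k$ is perfect. The product is direct, since $\operatorname{Aut}_k(\alpha_p)=k^\times$ has no $p$-torsion. The action of $\alpha_p$ is given by a derivation $D$ of $\mathcal O_X$ and a compatible operator $D$ on $F$. Both satisfy $D^p=0$ and commute with $P$. On the $P$-sheaf $M=\mathrm{Fr}_*F$, the operator $D$ is $\mathcal O_X$-linear. We claim that the surjections
$$D^i\colon M/DM\to D^iM/D^{i+1}M\qquad(0\le i<p)\tag{6}$$
are bijective at each closed point $x\notin X^{\alpha_p}$.

Choose $h\in\mathcal O_{X,x}$ with $Dh$ a unit. After subtracting a $p$-th power, we may assume $h(x)=0$. Then $a=D^{p-1}(h^{p-1})$ is congruent to $(p-1)!\,(Dh)^{p-1}$ modulo $h$, so it is a unit, and $Da=0$. Thus $u=a^{-1}D^{p-2}(h^{p-1})$ satisfies $Du=1$.

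If $m\in F_x$ is killed by $D^{j+1}$, with $j<p$, then $m-u^jD^jm/j!$ is killed by $D^j$. It follows that $F_x=\bigoplus_{j<p}u^j\ker D$, with $D$ acting as $d/du$. This proves the claim.

Consequently $\chi(F)=\chi(M)$ equals $p\,\chi(M/DM)$ minus the Euler characteristics of the kernels of (6). These kernels are $P$-sheaves on a thickening of $X^{\alpha_p}$, and the constant case applies to them. ∎

### Proof of (c) and (d)

We need the case $G=1$ of (d), which is vacuous over an algebraically closed field. It is known [H12], and we include a proof by Adams operations.

**Lemma 6.** *Let $W$ be projective over a field, with $\dim W<p-1$. If $p$ divides the degree of every closed point of $W$, then it divides $\chi(W,E)$ for every coherent sheaf $E$.*

*Proof.* Induct on $d=\dim W$, the case $d=0$ being clear. By dévissage we may assume that $W\subset\mathbb P^N$ is integral, and that $\chi(E)\equiv e\operatorname{rk}E\pmod p$ for all $E$, where $e=\chi(\mathcal O_W)$. In particular $\chi(\mathcal O_W(j))\equiv e$ for all $j$. Hilbert polynomials identify $K_0(\mathbb P^N)$ with the integer-valued polynomials of degree at most $N$. So $[\mathcal O_W]=e[\mathrm{pt}]$ in $K_0(\mathbb P^N)/p$, where $\mathrm{pt}$ is a rational point.

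The Adams operation $\Psi^m$ acts on the Grothendieck group of coherent sheaves supported on any given closed subset of $\mathbb P^N$, compatibly with enlarging that subset. For an irreducible subset of codimension $c$, it multiplies the generic length by $m^c$ [GS, §§4–5]. Applying this to $W$ and to $\mathrm{pt}$ gives
$$m^{N-d}e\equiv\chi(\Psi^m[\mathcal O_W])\equiv m^Ne\pmod p.$$
Take for $m$ a primitive root modulo $p$. Since $0<d<p-1$, we get $p\mid e$. ∎

**Set-up.** In both (c) and (d), the group $G_{\bar k}$ is diagonalisable or is constant of invertible order, so taking invariants is exact. Only (d) in characteristic $p$ needs comment. By induction along the series, $G/\mu_p$ is connected of multiplicative type. Commutators define a homomorphism from it to its étale Cartier dual, so they vanish. The dual of $G$ is then an extension of étale groups, hence étale.

For (c), replace $k$ by $\bar k$. For (d), replace $k$ by a $p$-special closure [EKM, §101]. This is a union of finite extensions of degree prime to $p$, and its own finite extensions have $p$-power degree. In both cases $X^G(k)=\varnothing$, and $\Gamma=\operatorname{Aut}(\bar k/k)$ is a pro-$p$ group. Put $\Lambda=\operatorname{Hom}_k(G,\mu_p)$.

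We use the quotient $\pi\colon X\to Q=X/G$. The scheme $Q$ is projective, $\pi$ is finite, and its fibres on geometric points are the orbits [SGA3, V, §§4–5]. Exactness of invariants shows that $X^G\to Q$ is a closed immersion.

Replace the $G$-integral subschemes of §2 by the subschemes $\pi^{-1}(W)$, with $W\subset Q$ closed and integral. Let $F_\eta$ be the stalk of $\pi_*F$ at the generic point of $W$. Lemma 1 then holds with the same proof. Lemma 3 takes the following form.

**Lemma 7.** *Let $F$ be a $G$-sheaf on $\pi^{-1}(W)$, with $\dim W=d$. If $W(k)\ne\varnothing$, then $(\psi-1)[F]\in K_{d-1}$ for some $\psi\in\Lambda\setminus\{1\}$.*

*Proof.* Let $w\in W(k)$, let $x\in X(\bar k)$ lie over $w$, and let $H\subset G_{\bar k}$ be its stabiliser. Then $H\ne G_{\bar k}$, since otherwise $w$ would be a rational point of $X^G\subset Q$.

The characters $G_{\bar k}\to\mu_p$ trivial on $H$ form a nontrivial $p$-group. This group depends only on the orbit of $x$, so it is $\Gamma$-stable. As $\Gamma$ is pro-$p$, it contains a character $\psi\ne1$ defined over $k$.

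Let $\operatorname{Spec}A$ be the preimage of an affine neighbourhood of $w$. As in Lemma 3, some element of $A\otimes\bar k$ of weight $\psi$ is nonzero at $x$. Weight spaces commute with field extension, so the same holds for some $f\in A$ of weight $\psi$. The invariant $f^p$ is nonzero at $w$, hence at the generic point of $W$. So $f$ gives an isomorphism $\psi\otimes F_\eta\simeq F_\eta$, and Lemma 1(b) applies. ∎

**Part (c).** Here every $W$ has a rational point, and $R(\mu_q)=\mathbb Z[t]/(t^q-1)$. The cyclic argument of §4 applies verbatim.

**Euler characteristics in (d).** For a character $\theta$ of $G$ defined over $k$, let $m_\theta\colon K\to\mathbb Z$ be the multiplicity of $\theta$ in $\chi_G$. Thus $m_\theta(F)$ is the Euler characteristic of the $\theta$-eigensheaf of $\pi_*F$.

Over $\bar k$, the irreducible representations of dimension greater than $1$ have dimension divisible by $p$. The characters not defined over $k$ fall into $\Gamma$-orbits of size divisible by $p$, on which multiplicities are constant. Hence
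$$\chi(X,F)\equiv\sum_\theta m_\theta(F)\pmod p,\tag{7}$$
where $\theta$ runs over the characters defined over $k$.

Let $L\subset K$ be the subgroup on which all the $m_\theta$ vanish modulo $p$. It is a $\mathbb Z[\Lambda]$-submodule containing $pK$. Consider a $G$-sheaf on some $\pi^{-1}(W)$. If $W(k)=\varnothing$, its class lies in $L$ by Lemma 6. Otherwise Lemma 7 applies to it.

If $\Lambda=1$, this shows that $K=L$. If not, the proof of (3) goes through in $K/L$. Either way we obtain (4) for every $\theta$ defined over $k$, and (7) gives $p\mid\chi(X,F)$.

**Degrees in (d).** For $Y\subset X\times V$ as in the proof of (a), the sheaves $T_i$ at $0\in V$ are the homology sheaves of the equivariant Koszul complex $\mathcal O_Y\otimes\bigwedge^\bullet V^\vee$. They are $G$-sheaves on $X$, so (5) gives $p\mid n$.

**Chern numbers in (d).** The pro-$p$ group $G(\bar k)\rtimes\Gamma$ permutes the components of $X_{\bar k}$ and preserves their Chern numbers. So we may assume that $X$ is geometrically connected. It has positive dimension, since $X^G(k)=\varnothing$.

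On a nonempty invariant affine open subset, the invariant $1$-forms span the cotangent sheaf generically. This can be checked over $\bar k$. For constant $G$, use the forms $df$ with $f$ invariant. For diagonalisable $G$, use the forms $f^{|G|-1}df$ with $f$ an eigenfunction.

The tangent bundle is therefore equivariantly trivial outside an invariant closed subscheme of dimension less than $p-1$. We conclude as in Corollary C, using the statement on degrees just proved. ∎

## References

- [BFQ] P. Baum, W. Fulton, G. Quart, *Lefschetz–Riemann–Roch for singular varieties*, Acta Math. 143 (1979), 193–211.
- [EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.
- [EKM] R. Elman, N. Karpenko, A. Merkurjev, *The algebraic and geometric theory of quadratic forms*, AMS, 2008.
- [ELW] H. Esnault, M. Levine, O. Wittenberg, *Index of varieties over Henselian fields and Euler characteristic of coherent sheaves*, J. Algebraic Geom. 24 (2015), 693–718.
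- [Ge] K. Gettig, *On p-group actions and index divisibilities*, arXiv:2611.28449.
- [GS] H. Gillet, C. Soulé, *Intersection theory using Adams operations*, Invent. Math. 90 (1987), 243–277.
- [H12] O. Haution, *Integrality of the Chern character in small codimensions*, Adv. Math. 231 (2012), 855–878.
- [H19] O. Haution, *Fixed point theorems involving numerical invariants*, Compositio Math. 155 (2019), 260–288; arXiv:1802.01407.
- [H22] O. Haution, *p-group actions and cobordism*, lecture notes, Regensburg, 2022.
- [H26a] O. Haution, *Dimension of fixed loci of diagonalizable groups via algebraic cobordism*, arXiv:2602.17451.
- [H26b] O. Haution, *Essential p-dimension and Chern numbers*, arXiv:2608.08877.
- [KS] J. Kollár, E. Szabó, *Fixed points of group actions and rational maps*, appendix to Z. Reichstein, B. Youssin, Canad. J. Math. 52 (2000), 1018–1056.
- [KZ] J. Kollár, Z. Zhuang, *Essential dimension of isogenies*, arXiv:2402.15362.
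- [Ro] M. Rost, *On Frobenius, K-theory, and characteristic numbers*, preprint, 2008.
- [Se] J.-P. Serre, *Linear representations of finite groups*, Springer, 1977.
- [Seg] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.
- [SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes I*, Lecture Notes in Math. 151, Springer, 1970.
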